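\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\wdeg}{\operatorname{wdeg}}
\newcommand{\one}{\mathbf{1}}

\title{Maximum Weight $b$-Matchings in Random-Order Streams:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit weighted $b$-matching in random-order streams, with integer weights between $1$ and $W$. Huang and Sellier~\cite{HS22} proved that a weighted edge-degree constrained subgraph contains a $2-\frac1{2W}+\varepsilon$ approximation. From this they derived a one-pass algorithm with the same ratio and $O(\max(|M_G|,n)\cdot poly(\log m,W,1/\varepsilon))$ memory, where $M_G$ is an optimal $b$-matching. We give a short proof of both results. It consists in writing down one fractional $b$-matching and checking it against Edmonds' inequalities. Weights, capacities and odd cycles are handled together, with no dual solution, random bipartition, Local Lemma or vertex splitting. The algorithm becomes simpler as well, since it no longer guesses the size of the optimum.
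\end{abstract}

\paragraph*{Keywords} $b$-matching, edge-degree constrained subgraph, matching polytope, streaming, random order

\section{Introduction}

This paper gives a new proof of the two main theorems of Huang and Sellier~\cite{HS22}. The first concerns a sparsifier for weighted $b$-matchings, and the second applies it to streams.

\paragraph*{Structural Result for Edge-Degree Constrained Subgraphs}

Let $G=(V,E)$ be a loopless multi-graph with $n$ vertices and $m$ edges. Each edge $e$ has a weight $w(e)\in\{1,\dots,W\}$ and each vertex $v$ has a positive integer capacity $b_v$. As in~\cite{HS22}, two vertices $u,v$ are joined by at most $\min(b_u,b_v)$ edges; Appendix~\ref{app:parallel} removes this assumption from the streaming result.

We identify a subgraph $H$ with its edge set. We write $\delta_H(v)$ for its edges at $v$, $\deg_H(v)$ for their number, and $\wdeg_H(v)$ for their total weight. A \emph{$b$-matching} is a set $M\subseteq E$ with $\deg_M(v)\le b_v$ for every $v$, and $M_H$ is a fixed $b$-matching of maximum weight in $H$. For an edge $e=uv$ of $G$, put
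\[
D_H(e)=\frac{\wdeg_H(u)}{b_u}+\frac{\wdeg_H(v)}{b_v}.
\]
The following is a weighted, capacitated form of the \emph{edge-degree constrained subgraph} (EDCS) of Bernstein and Stein~\cite{BS15}.

\begin{definition}[from \cite{HS22}]\label{def:edcs}
Let $\beta\ge3$ and $\beta^-\le\beta-2$ be integers. A subgraph $H$ is a $(\beta,\beta^-)$-$w$-$b$-EDCS of $G$ when
\begin{enumerate}[(i)]
\item $D_H(e)\le\beta\, w(e)$ for every $e\in H$, and
\item $D_H(e)\ge\beta^- w(e)$ for every $e\in G\setminus H$.
\end{enumerate}
A subgraph satisfying (i) is called \emph{$\beta$-bounded}.
\end{definition}

\begin{theorem}\label{thm:edcs}
Let $0<\varepsilon<1/2$ and $\lambda=\frac{\varepsilon}{100W}$. If $\beta^--6W\ge(1-\lambda)(\beta+6W)$, then every $(\beta,\beta^-)$-$w$-$b$-EDCS $H$ of $G$ satisfies
\[
\Big(2-\frac1{2W}+\varepsilon\Big)\,w(M_H)\ge w(M_G).
\]
\end{theorem}

This is the structural theorem of~\cite{HS22} with one hypothesis removed, namely $\frac{\beta+6W}{\log(\beta+6W)}\ge2W^2\lambda^{-2}$. Thus $\beta$ no longer has to grow quadratically in $1/\varepsilon$. In fact $\beta=O(W+1/\varepsilon)$ is enough when $\beta^-=\beta-2$ (Lemma~\ref{lem:integral}).

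\paragraph*{Algorithmic Result in Random-Order Streams}

In the random-order model the edges are read once, in a uniformly random order. The algorithm knows the vertices, their capacities and $W$. Like the algorithm of~\cite{HS22}, it also knows $m$, but not $|M_G|$, which may be much larger than $n$. Memory is counted in stored edges and counters.

\begin{theorem}\label{thm:stream}
For every $0<\varepsilon<1/2$ there is a one-pass algorithm that uses $O(\max(|M_G|,n)\cdot poly(\log m,W,1/\varepsilon))$ memory and, with probability at least $1-2m^{-3}$ over the order of the stream, returns a $2-\frac1{2W}+\varepsilon$ approximation of the maximum weight $b$-matching.
\end{theorem}

\paragraph*{Technical Overview}

The proof in~\cite{HS22} has four layers. Bipartite matchings are treated through K\H{o}nig--Egerv\'ary duality and an auxiliary graph. General graphs are reduced to bipartite ones by a random bipartition and the Lov\'asz Local Lemma. Capacities are removed by splitting the vertices, with a procedure that balances the edges among the copies. Finally, a suitable part of the graph stored by the algorithm is shown to be an EDCS.

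We replace the four layers by one construction (Section~\ref{sec:fractional}). The edges of the optimum that we have kept receive a common value, at most $2/3$. Each edge of the optimum that we have missed is paid for by its two endpoints, and each endpoint spreads its payment evenly over its own edges in $H$. Property~(i) ensures that no neighbor receives too much, and Property~(ii) ensures that the payments are large enough.

For example, take an unweighted matching instance and neglect the gap between $\beta^-$ and $\beta$. A kept edge receives $2/3$. An endpoint of a missed edge, of degree $p\beta$, spreads $\frac13\min\{\frac p{1-p},2\}$. The two values of $p$ on a missed edge add up to at least $1$, so the two payments add up to at least $2/3$.

The resulting fractional solution is a multiple of a $b$-matching plus entries of size $O(1/\beta)$. Such a vector almost satisfies the odd-set inequalities, so it can be rounded (Section~\ref{sec:integral}). Edmonds' description of the $b$-matching polytope, used in this step, is the only result that we quote without proof.

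The construction applies directly to the graph stored by the streaming algorithm (Section~\ref{sec:stream}). That algorithm follows the two-phase scheme of Bernstein~\cite{B20}. In place of the guesses for $|M_G|$ made in~\cite{HS22}, it waits for its $j$-th update during a time proportional to $1/j$.

\paragraph*{Related Work}

For unweighted matchings, the $3/2+\varepsilon$ guarantee of the EDCS is due to Bernstein and Stein~\cite{BS15,BS16}. Assadi and Bernstein~\cite{AB19} simplified the proof, and theirs is the route followed in~\cite{HS22}. Behnezhad~\cite{Beh21} showed through the Gallai--Edmonds decomposition that $\beta=O(1/\varepsilon)$ suffices in general graphs. The case $W=1$ of Lemma~\ref{lem:integral} recovers this bound. We know of no proof for weighted $b$-matchings in general graphs other than that of~\cite{HS22}.

Several of our ingredients are borrowed. Analyzing an EDCS through a fractional matching goes back to Bernstein and Stein, whose proof for general graphs~\cite{BS16} is probabilistic. The ratio $p/(1-p)$ appears, for average degrees, in the counting arguments of~\cite{AB19,Beh21}. It is standard that only small odd sets need to be checked when rounding; see for instance~\cite{BD20}. The potential function and the counting bounds in Section~\ref{sec:stream} come from~\cite{HS22}, which builds on~\cite{AB19,B20}. Our contributions are the explicit solution of Lemma~\ref{lem:fractional} and the harmonic waiting times.

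In adversarial order, no semi-streaming algorithm beats the ratio $2$ by a constant~\cite{AJX26}. In random order this barrier was broken by Konrad, Magniez and Mathieu~\cite{KMM12}, and for weighted matchings by Gamlath \emph{et al.}~\cite{GKMS19}. When all capacities equal $1$, ratios better than that of Theorem~\ref{thm:stream} are now known. Hashemi and Wrzos-Kaminska~\cite{HW24} obtain $3/2+\varepsilon$ by combining the unweighted EDCS theorem with graph unfolding and a random bipartition. Farhadi, Hajiaghayi and Mahdavi~\cite{FHM26} obtain $1+\varepsilon$ for every fixed $\varepsilon$, by a much longer argument. For bipartite $b$-matchings, see also the weighted-to-unweighted reduction of Dudeja and Grilnberger~\cite{DG26}.

\section{EDCS for Fractional $b$-Matchings}\label{sec:fractional}

For $x\in\mathbb R^E$ and $T\subseteq E$ we write $x(T)=\sum_{e\in T}x_e$ and $w(x)=\sum_{e\in E}w(e)x_e$, and $\one_T$ is the incidence vector of $T$. In the next lemma, $A$ stands for the edges that were kept and $B$ for those that were missed.

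\begin{lemma}\label{lem:fractional}
Let $0<\lambda\le\frac1{2W}$ and let $H$ be $\beta$-bounded. Let $M$ be a $b$-matching, partitioned into $A$ and $B$ so that $D_H(e)\ge(1-\lambda)\beta\,w(e)$ for all $e\in B$. Then there is a vector $x\ge0$ such that
\begin{enumerate}[(a)]
\item $\big(\frac2{1-\lambda}-\frac1{2W}\big)\,w(x)\ge w(M)$;
\item $x\le\frac23\one_A+\frac2\beta\one_H$;
\item $x(\delta_G(v))\le b_v$ for all $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=1-\lambda$ and $p_v=\wdeg_H(v)/(\beta b_v)$. The hypotheses become
\begin{equation}\label{eq:p}
p_u+p_v\le w(e)\ \text{ for } e=uv\in H,
\qquad
p_u+p_v\ge\theta\,w(e)\ \text{ for } e=uv\in B.
\end{equation}
Both ends of an edge of $H$ have a positive value of $p$, so $0\le p_v<W$ for every vertex $v$. For $0\le p<W$ define
\[
\kappa=\frac{W}{W-\theta/2}\le2,
\qquad
f(p)=\frac{Wp}{W-p},
\qquad
g(p)=\min\{f(p),\,\kappa\lceil p\rceil\}.
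\]

\begin{claim}\label{claim:g}
For every edge $e=uv\in B$ we have $g(p_u)+g(p_v)\ge\kappa\theta\,w(e)$.
\end{claim}

\begin{proof}
The function $f$ is convex. It satisfies $f(p)\le\kappa p$ for $p\le\theta/2$, and $f(p)\ge\kappa p$ for $p\ge\theta/2$. Assume $p_u\le p_v$. If $p_u\ge\theta/2$, then $g(p_u)+g(p_v)\ge\kappa(p_u+p_v)$ and we are done by~\eqref{eq:p}.

Otherwise $g(p_u)=f(p_u)$, and $p_v>\theta w(e)-\frac12\ge w(e)-1$ because $\lambda W\le\frac12$. Hence $\lceil p_v\rceil\ge w(e)$, which settles the case $g(p_v)=\kappa\lceil p_v\rceil$. In the remaining case, since $p_u+p_v\ge\theta w(e)\ge\theta$,
\[
g(p_u)+g(p_v)=f(p_u)+f(p_v)\ge2f\Big(\frac{p_u+p_v}2\Big)\ge\kappa(p_u+p_v)\ge\kappa\theta\,w(e).\qedhere
\]
\end{proof}

We now define the solution. Let $y_v=0$ if $v$ is isolated in $H$, and otherwise let
\[
y_v=\frac{\deg_B(v)\,g(p_v)}{\wdeg_H(v)}.
\]
Set $z_e=y_u+y_v$ for $e=uv\in H$ and $z_e=0$ for $e\notin H$, and take
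\[
x=\frac{\kappa\,\one_A+z}{1+\kappa}.
\]

\emph{Proof of (a).} By $g(0)=0$ and Claim~\ref{claim:g},
\[
w(z)=\sum_{v}y_v\wdeg_H(v)=\sum_v\deg_B(v)\,g(p_v)=\sum_{uv\in B}\big(g(p_u)+g(p_v)\big)\ge\kappa\theta\,w(B).
\]
Therefore $w(x)\ge\frac{\kappa\theta}{1+\kappa}\,w(M)$, and $\frac{1+\kappa}{\kappa\theta}=\frac2\theta-\frac1{2W}$.

\emph{Proof of (b).} Let $u$ be a vertex that is not isolated in $H$. As $\deg_B(u)\le b_u$, we have $\beta y_u\le g(p_u)/p_u$. The two terms in the definition of $g$ then give
\begin{equation}\label{eq:y}
\beta y_u\,(W-p_u)\le W
\qquad\text{and}\qquad
\beta y_u\,p_u\le\kappa W.
\end{equation}
Adding these inequalities yields $y_u\le(1+\kappa)/\beta$. This proves (b), because $\frac\kappa{1+\kappa}\le\frac23$.

\emph{Proof of (c).} If $v$ is isolated in $H$, then $x(\delta_G(v))\le\deg_A(v)\le b_v$. Otherwise we bound separately what $v$ sends and what it receives. Every edge of $\delta_H(v)$ has an integer weight that is at least $p_v$. Thus $\wdeg_H(v)\ge\lceil p_v\rceil\deg_H(v)$, and so
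\[
y_v\deg_H(v)\le\kappa\deg_B(v).
\]
Next, for $e=uv\in\delta_H(v)$, inequality~\eqref{eq:p} gives $p_v\le w(e)-p_u\le w(e)\frac{W-p_u}W$. With~\eqref{eq:y} we get $\beta y_up_v\le w(e)$, and so
\[
\sum_{e=uv\in\delta_H(v)}y_u\le\frac{\wdeg_H(v)}{\beta p_v}=b_v.
\]
Altogether, $(1+\kappa)\,x(\delta_G(v))\le\kappa\deg_A(v)+\kappa\deg_B(v)+b_v\le(1+\kappa)\,b_v$.
\end{proof}

\section{EDCS for Weighted $b$-Matchings}\label{sec:integral}

For $U\subseteq V$, let $b(U)=\sum_{v\in U}b_v$. Let $E[U]$ and $\delta(U)$ be the sets of edges with two ends and with exactly one end in $U$, respectively. We recall the classical description of the $b$-matching polytope. It holds in every loopless multi-graph. (Our $b$-matchings use each edge at most once, and are called \emph{simple} in~\cite{Sch03}.)

\begin{theorem}[Edmonds~\cite{Edm65}; see {\cite[Chapter~33]{Sch03}}]\label{thm:edmonds}
A vector $x\in[0,1]^E$ is a convex combination of incidence vectors of $b$-matchings if and only if $x(\delta_G(v))\le b_v$ for all $v\in V$, and
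\[
x(E[U]\cup F)\le\frac{b(U)+|F|-1}2
\]
for all $U\subseteq V$ and $F\subseteq\delta(U)$ such that $b(U)+|F|$ is odd.
\end{theorem}

\begin{lemma}\label{lem:integral}
In the setting of Lemma~\ref{lem:fractional}, suppose also that $\lambda\le1/10$ and $\beta\ge6/\lambda$. Then
\[
\Big(2-\frac1{2W}+5\lambda\Big)\,w(M_{H\cup A})\ge w(M).
\]
\end{lemma}

\begin{proof}
Let $x$ be given by Lemma~\ref{lem:fractional}. We check that $(1-\lambda)x$ meets the conditions of Theorem~\ref{thm:edmonds}. By (b), $x\le\frac23\one_A+\frac\lambda3\one_H\le1$, and the degree constraints hold by (c).

Take $U$ and $F\subseteq\delta(U)$ with $k=b(U)+|F|$ odd, so that $U\ne\emptyset$, and let $T=E[U]\cup F$. Then
\[
2x(T)\le\sum_{v\in U}x(\delta_G(v))+x(F)\le k.
\]
If $k\ge1/\lambda$, this already gives $(1-\lambda)\,x(T)\le\frac{k-1}2$.

Suppose now that $k<1/\lambda$. The same count for $\one_A$ gives $2|T\cap A|\le k$, hence $|T\cap A|\le\frac{k-1}2$ as $k$ is odd. Two vertices $u,v$ are joined by at most $b_ub_v$ edges, so
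\begin{equation}\label{eq:count}
|T\cap H|\le\binom{b(U)}2+|F|\le\binom k2.
\end{equation}
Consequently
\[
x(T)\le\frac23\cdot\frac{k-1}2+\frac\lambda3\cdot\frac{k(k-1)}2\le\frac{k-1}2.
\]

Thus $(1-\lambda)x$ is a convex combination of $b$-matchings. They are contained in the support of $x$, hence in $H\cup A$, so $w(M_{H\cup A})\ge(1-\lambda)\,w(x)$. The lemma follows from (a), because $2/(1-\lambda)^2\le2+5\lambda$ for $\lambda\le1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edcs}]
The hypothesis implies $\beta\ge\beta^-\ge(1-\lambda)\beta+6W$, and in particular $\beta\ge6/\lambda$. Apply Lemma~\ref{lem:integral} with $A=M_G\cap H$ and $B=M_G\setminus H$.
\end{proof}

\section{Application to $b$-Matchings in Random-Order Streams}\label{sec:stream}

We may assume $m\ge2$. Write $\mu=|M_G|$ and fix
\[
\lambda=\frac{\varepsilon}{100W},\qquad
\beta=\Big\lceil\frac6\lambda\Big\rceil,\qquad
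L=1+\ln m,\qquad
\ell_j=\Big\lfloor\frac{\lambda m}{jL}\Big\rfloor\quad(j\ge1).
\]
With respect to the current subgraph $H$, an incoming edge $e$ is \emph{underfull} if $D_H(e)<(\beta-3)\,w(e)$. An edge $e\in H$ is \emph{overfull} if $D_H(e)>\beta\,w(e)$. Algorithm~\ref{algo} builds $H$ in a first phase (Lines~1--6) and collects underfull edges in a second phase (Line~7). The $j$-th iteration of its main loop is called \emph{round $j$}.

\begin{algorithm}[h]
\caption{Weighted $b$-matching in a random-order stream}\label{algo}
\begin{algorithmic}[1]
\State $H\gets\emptyset$
\For{$j=1,2,\dots$}
  \State read edges until one is underfull or $\ell_j$ edges have been read in this round
  \State \textbf{if} no underfull edge was found \textbf{then break}
  \State insert the underfull edge into $H$
  \State \textbf{while} $H$ has an overfull edge \textbf{do} delete one such edge
\EndFor
\State $X\gets$ the underfull edges in the rest of the stream
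\State \Return $M_{H\cup X}$
\end{algorithmic}
\end{algorithm}

We start with two counting bounds.

\begin{proposition}\label{prop:size}
If a subgraph $K$ has $\deg_K(v)\le\Delta b_v$ for all $v$, then $|K|\le(2\Delta+1)\mu$. In particular $m\le2n\mu$, and a $\beta$-bounded subgraph has at most $3\beta\mu$ edges.
\end{proposition}

\begin{proof}
Since $M_G$ is maximal, each edge outside it has an end $v$ with $\deg_{M_G}(v)=b_v$. The capacities of these vertices add up to at most $2\mu$, so $|K\setminus M_G|\le2\Delta\mu$. For $K=G$ we can take $\Delta=n-1$. For a $\beta$-bounded $H$ we can take $\Delta=\beta$: if $e$ is a lightest edge of $\delta_H(v)$, then $w(e)\deg_H(v)\le\wdeg_H(v)\le\beta b_v\,w(e)$.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $J$ be the number of rounds of Algorithm~\ref{algo}.
\begin{enumerate}
\item The first phase reads at most $\lambda m$ edges.
\item After each round, $H$ is $\beta$-bounded. Moreover $J\le1+3\beta^2W^2\mu$.
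\item With probability at least $1-m^{-3}$, we have $|X|\le4JL^2/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\ell_m=0$, there are at most $m$ rounds. They read at most $\frac{\lambda m}L\sum_{j\le m}\frac1j\le\lambda m$ edges in total, which is the first property.

For the second, Line~6 makes $H$ $\beta$-bounded. Consider the potential of~\cite{HS22},
\[
\Phi(H)=(2\beta-2)\sum_{e\in H}w(e)^2-\sum_{v\in V}\frac{\wdeg_H(v)^2}{b_v}.
\]
Let $e=uv$ have weight $t$, let $c=\frac1{b_u}+\frac1{b_v}\le2$, and let $D$ be the value of $D_H(e)$ just before an operation on $e$. Inserting an underfull $e$ changes $\Phi$ by $(2\beta-2)t^2-2tD-ct^2>2t^2\ge2$. Deleting an overfull $e$ changes it by $-(2\beta-2)t^2+2tD-ct^2>0$. The potential starts at $0$ and there are $J-1$ insertions. By Proposition~\ref{prop:size}, the final $H$ therefore satisfies $2(J-1)\le\Phi(H)\le2\beta W^2\cdot3\beta\mu$.

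For the third, condition on the part of the stream read before round $j$. This fixes $H$, and the unread edges come in a uniformly random order. Suppose that $s>4jL^2/\lambda$ of them are underfull. Round $j$ is the last one only if none of the next $\ell_j$ edges is underfull. As $s\le m$, this has probability at most
\[
\Big(1-\frac sm\Big)^{\ell_j}\le\exp\Big(1-\frac{\lambda s}{jL}\Big)\le\exp(1-4L)\le m^{-4}.
\]
If round $j$ is the last one, then $|X|=s$. A union bound over $j\le m$ completes the proof.
\end{proof}

Let $E^{late}$ be the set of edges that arrive after the first $\lfloor\lambda m\rfloor$.

\begin{claim}\label{claim:late}
If $\mu\ge\frac{\log_2m}{2\lambda}$, then $w(M_G\cap E^{late})\ge(1-0.06\,\varepsilon)\,w(M_G)$ with probability at least $1-m^{-3}$.
\end{claim}

\begin{proof}
Let $k=\lceil6\lambda\mu\rceil\ge3\log_2m$. The probability that at least $k$ edges of $M_G$ lie outside $E^{late}$ is at most $\binom\mu k\lambda^k\le(3\lambda\mu/k)^k\le2^{-k}\le m^{-3}$. If fewer than $k$ do, their weight is at most $6\lambda\mu W\le0.06\,\varepsilon\,w(M_G)$.
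\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
If $m\le n\log_2(m)/\lambda$, we store the whole graph and solve the problem exactly. Otherwise $\mu\ge\frac m{2n}\ge\frac{\log_2m}{2\lambda}$, and we run Algorithm~\ref{algo}. With probability at least $1-2m^{-3}$, the conclusions of Lemma~\ref{lem:phase} and Claim~\ref{claim:late} both hold.

The algorithm then stores $O(n)$ counters and $O(\beta\mu+JL^2/\lambda)=O(\mu\,W^5\varepsilon^{-3}\log^2m)$ edges. This bound can be enforced on every run, by giving up as soon as $|X|$ exceeds $4JL^2/\lambda$.

Let $M=M_G\cap E^{late}$, $A=M\cap X$ and $B=M\setminus X$. The edges of $B$ were read in the second phase and rejected, so they satisfy $D_H(e)\ge(\beta-3)\,w(e)\ge(1-\lambda)\beta\,w(e)$. Lemma~\ref{lem:integral} gives
\[
\Big(2-\frac1{2W}+0.05\,\varepsilon\Big)\,w(M_{H\cup X})\ge w(M)\ge(1-0.06\,\varepsilon)\,w(M_G).
\]
As $\varepsilon<1/2$, the ratio is at most $2-\frac1{2W}+\varepsilon$.
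\end{proof}

\appendix

\section{Streams with Arbitrarily Many Parallel Edges}\label{app:parallel}

An appendix of~\cite{HS22} extends Theorem~\ref{thm:stream} to multi-graphs with no bound on the number of parallel edges. Our proof extends in the same way.

Group the edges into \emph{classes} having the same endpoints and the same weight. A $b$-matching uses at most $\min(b_u,b_v)$ edges from a class with endpoints $u,v$. Call the class \emph{full} if $H$ contains that many of its edges. We modify Algorithm~\ref{algo} in two ways: an edge whose class is full is never considered underfull, and $\beta=\lceil6W/\lambda\rceil$. The bound on multiplicities was used in only two places, namely in~\eqref{eq:count} and in the inequality $m\le2n\mu$.

\emph{Rounding.} Now $H$ has at most $W\min(b_u,b_v)$ edges between $u$ and $v$, so \eqref{eq:count} becomes $|T\cap H|\le W\binom k2$. The extra factor is absorbed by $\frac2\beta\le\frac\lambda{3W}$, so Lemma~\ref{lem:integral} remains valid for $H$.

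\emph{Small optimum.} Alongside the algorithm, we store the subgraph $K$ made of the first $\min(b_u,b_v)$ edges of every class, or of the whole class if it is smaller. We discard $K$ if it exceeds $Wn\log_2(m)/\lambda$ edges; whether this happens does not depend on the order. If $K$ survives, it contains an optimal $b$-matching, which we return. Otherwise, the first statement of Proposition~\ref{prop:size} with $\Delta=W(n-1)$ gives $|K|\le2Wn\mu$. Hence $\mu\ge\frac{\log_2m}{2\lambda}$ and Claim~\ref{claim:late} applies.

\emph{Conclusion.} The proof of Lemma~\ref{lem:phase} is unchanged. Indeed, being underfull still depends only on the edge and on $H$, and it still implies $D_H(e)<(\beta-3)\,w(e)$. Start from $M_G\cap E^{late}$ and, in every class that is full for the final $H$, replace its edges by equally many edges of $H$ from that class. This gives a $b$-matching $M$ of the same weight. An edge of $M\setminus(H\cup X)$ was rejected in the second phase although its class is not full, so it satisfies $D_H(e)\ge(\beta-3)\,w(e)$. Lemma~\ref{lem:integral} with $A=M\cap(H\cup X)$ and $B=M\setminus A$ then gives the same ratio as before.

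\end{document}
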